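\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title{Online Serial-or-Parallel Scheduling\\ Beyond the One-Fast-Many-Slow Machines Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Serial to Parallel Decision Problem, tasks arrive online at $p$ processors. Each task must be run either serially or with a faster but less work-efficient parallel implementation. Kuszmaul and Westover conjectured that the golden ratio $\varphi$ is the optimal competitive ratio for Eventually-committing schedulers, which may postpone this choice but not revoke it. Jeang and Podolskii proved this in the One-Fast-Many-Slow setting, the limit in which processors vastly outnumber tasks. For the general problem the best upper bound was $2$.

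In this paper we allow any number of tasks and processors. If every task has parallel efficiency at most $\gamma\le1$, we obtain the ratio $\min(\varphi+5\gamma,\,1.78)$. The One-Fast-Many-Slow bound is the limit $\gamma\to0$, and the unrestricted problem is $\gamma=1$. We also show that the additive term has the right order: for large $p$ the optimal ratio is $\varphi+\Theta(\gamma)$. In particular, it exceeds $1.6185$ for the unrestricted problem, so the conjecture is false in general. Never-committing schedulers, which may restart tasks, behave differently: their optimal ratio stays exactly $3/2$ for every $\gamma\le1/6$.
\end{abstract}

\section{Introduction}

An online scheduler must act before it knows which tasks are still to come. Its \emph{competitive ratio} is the worst-case factor by which it is slower than an offline scheduler that knows the whole input.

On a multiprocessor, one decision that must be made in this way is whether to parallelize a task. Doing so finishes the task sooner, but consumes work that later tasks may need. Kuszmaul and Westover~\cite{KW} formalized this trade-off as the Serial to Parallel Decision Problem (SPDP). Sheffield and Westover~\cite{SW} isolated the limit in which the number $p$ of processors is much larger than the number of tasks. Serial work is then negligible, and the SPDP becomes the One-Fast-Many-Slow problem (OFMS). With $\varphi=\frac{1+\sqrt5}{2}$, the following is known for deterministic schedulers.

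\begin{itemize}
\item \textbf{Instantly-committing schedulers} choose an implementation when the task arrives. The optimal ratio is $2$, both in OFMS and in the general SPDP~\cite{KW,SW}.
\item \textbf{Eventually-committing schedulers} may wait, but their choice is final. Kuszmaul and Westover proved a lower bound of $\varphi$ for the SPDP and conjectured that it is tight. In OFMS, the ratio $1.678$ was obtained in~\cite{SW}, and Jeang and Podolskii~\cite{JP} reached $\varphi$.
\item \textbf{Never-committing schedulers} may discard their progress and switch implementations. In OFMS the optimal ratio is $3/2$, with the upper bound in~\cite{SW} and the lower bound in~\cite{JP}.
\end{itemize}

In the last two models, to our knowledge, no ratio below $2$ was known for the general SPDP. Sheffield and Westover ask whether OFMS schedulers can be transformed into schedulers for the general problem.

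\paragraph{Results.}
The \emph{efficiency} of a task is its serial work divided by its parallel work. An input is \emph{$\gamma$-bounded} if all efficiencies are at most $\gamma$. Every input is $1$-bounded, and a fixed OFMS input is $O(1/p)$-bounded. None of our theorems restricts the number of tasks. All of them hold both for the makespan, the objective of~\cite{SW,JP}, and for the awake time, the objective of~\cite{KW}.

\begin{theorem}\label{thm:upper}
For every $p$ and every $\gamma\in(0,1]$, there is an Eventually-committing scheduler that is $\min(\varphi+5\gamma,\,1.78)$-competitive on $\gamma$-bounded inputs.
\end{theorem}

This extends the main theorem of~\cite{JP}, which is the limit $\gamma\to0$, and it lowers the bound for the unrestricted SPDP from $2$ to $1.78$. One would like to prove the ratio $\varphi$ with no error term. That is impossible for every $\gamma>0$.

\begin{theorem}\label{thm:lower}
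Fix $\gamma\in(0,\frac1{10}]$. Every deterministic Eventually-committing scheduler has competitive ratio at least $\varphi+\gamma/200-o(1)$ on $\gamma$-bounded inputs, as $p\to\infty$. In particular, for all large $p$ the optimal ratio for the unrestricted SPDP exceeds $1.6185>\varphi$.
\end{theorem}

The conjecture of~\cite{KW} therefore fails in the general problem. The two theorems also address the question of~\cite{SW} in this model: there is a transformation from OFMS that loses $O(\gamma)$, and every transformation loses $\Omega(\gamma)$. With restarts, by contrast, nothing is lost.

\begin{theorem}\label{thm:never}
Fix $\gamma\in(0,\frac16]$. For every $p$ there is a Never-committing scheduler that is $\frac32$-competitive on $\gamma$-bounded inputs. No deterministic Never-committing scheduler does better than $\frac32-o(1)$ on these inputs as $p\to\infty$.
\end{theorem}

We do not determine the exact Eventually-committing ratio of the unrestricted problem. For large $p$ it lies between $1.6185$ and $1.78$. We also leave open whether $3/2$ is achievable with restarts when $\gamma>1/6$.

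\paragraph{Techniques.}
A serial job cannot make use of idle processors. An online scheduler can therefore fall behind the optimum on a task even though it chose the cheaper implementation. This does not happen in OFMS, where serial work is free.

Our $1.78$-competitive and $3/2$-competitive schedulers are adaptations of those in~\cite{SW}. We also use the notions of fake and stuck tasks from that paper. The new part of the $1.78$ analysis is a single measure of lag, which we control by induction on the input and by a differential inequality. For the bound $\varphi+5\gamma$ we run the scheduler of~\cite{JP} as a black box and report the serial load to it as a stream of artificial tasks.

The lower bound starts from the task used in~\cite{KW} to prove the bound $\varphi$. Sheffield and Westover discovered that a ratio below $1.678$ requires waiting, and we use a quantitative form of their observation. While the scheduler waits, we give it many small tasks that it cannot handle optimally without knowing the future. A ratio of $\varphi$ leaves no room for the resulting lag.

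\paragraph{Other related works.}
Once implementations are fixed, we execute serial jobs by the level algorithm of Muntz and Coffman~\cite{MC}; see Hong and Leung~\cite{HL} for optimal online preemptive scheduling. Processing online arrivals in batches, as in Lemma~\ref{lem:batch}, is a standard device~\cite{SWW}. Waiting also leads to the ratio $\varphi$ in single-machine scheduling with delivery times~\cite{HV}.

\paragraph{Outline.}
Section~\ref{sec:prelim} defines the problem and proves four general lemmas. Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:never} prove Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:never}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Problem}

A Task Arrival Process (TAP) is a finite sequence of tasks $\tau_i=(f_i,s_i,t_i)$, each revealed at its arrival time $t_i\ge0$. The serial implementation of $\tau_i$ takes time $s_i$ and can use at most one processor at a time. The parallel implementation is perfectly divisible and takes time $f_i$ on all $p$ processors. Jobs may be preempted and moved, and processors may be time-shared.

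We measure work so that the $p$ processors together do one unit per unit of time. The parallel work of $\tau_i$ is then $f_i$, and its serial work is $u_i=s_i/p$. We assume $0<u_i\le f_i\le s_i$. A TAP is $\gamma$-bounded if $u_i\le\gamma f_i$ for all $i$.

An Eventually-committing scheduler \emph{commits} each task to one implementation at some time $c_i\ge t_i$, and does no work on it before then. A Never-committing scheduler may also cancel an implementation, losing its progress. The \emph{makespan} is the time at which the last task finishes. The \emph{awake time} is the total time during which some task has arrived and is unfinished. Our schedulers may depend on $p$ and $\gamma$, and we do not limit their computation.

In OFMS, task $\tau_i$ instead takes time $f_i$ on a single fast machine, or time $s_i$ on one of infinitely many slow machines. The only external result used in our proofs is the following.

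\medskip\noindent
\textbf{Theorem (Jeang and Podolskii \cite[Theorem 1]{JP}).} \emph{There is a deterministic Eventually-committing OFMS scheduler $\cH$ whose makespan on every TAP is at most $\varphi$ times the optimal OFMS makespan.}

\subsection{Notation}

Let $\C^t$ be the optimal makespan of the tasks that arrive at or before time $t$. It is nondecreasing in $t$ and is known online. Let $\OPT$ be an optimal schedule of the whole TAP, and let $\C$ be its makespan. For $0<x\le\C$, let $R(x)$ be the first time $t$ with $\C^t\ge x$. We write $T$ for the makespan of the online scheduler.

The \emph{largeness} of $\tau_i$ is $d_i=t_i+s_i$. A schedule with makespan less than $d_i$ must run $\tau_i$ in parallel. A time before $T$ is \emph{idle} if some capacity is unused at that time.

Our schedulers use the following \emph{execution rule}. Serial jobs are served first, in order of longest remaining time, with tied jobs sharing equally. All remaining capacity goes to parallel jobs.

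\subsection{Initial Observations and Properties}

\begin{lemma}\label{lem:exec}
Under the execution rule the following hold.
\begin{enumerate}
\item If fewer than $p$ serial jobs are unfinished at some time, then each of them has had a full processor since its commitment.
\item If nothing is cancelled, then either $T=c_i+s_i$ for a serial job $\tau_i$, or there is a time $y$ with
\[
T=y+\sum_{\text{parallel},\ c_i\ge y}f_i+\sum_{\text{serial}}\frac{\min\bigl(s_i,(c_i+s_i-y)^+\bigr)}{p},
\]
where at least one summand is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a serial job gets less than a full processor at some time. Then more than $p$ serial jobs, itself included, have at least its remaining time. The rule preserves the weak order of remaining times, so none of them finishes before it does. This proves the first item.

For the second, let $y$ be the least time such that $[y,T)$ contains no idle time. If $y=T$, the last job is serial and the first item applies. Otherwise $T-y$ is the work done after $y$. Just before $y$ no parallel job is unfinished and the first item applies, which gives the formula.
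\end{proof}

\begin{lemma}\label{lem:work}
\begin{enumerate}
\item Suppose some task arrives in $[y,z]$. Give $\tau_i$ weight $f_i$ if $d_i>\C^z$, and weight $u_i$ otherwise. The tasks arriving in $[y,z]$ have total weight at most $\C^z-y$.
\item Let $\beta>1$. Each task with $\beta\C^{t_i}<d_i\le\C$ has $f_i<d_i/\beta$, and these tasks together satisfy $\sum f_i\le\C/(\beta-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An optimal schedule of the tasks arriving by $z$ spends at least its weight on each task, which proves the first item. It follows that a task in the second item has $f_i\le\C^{t_i}<d_i/\beta$.

For $j\ge1$, group the tasks of the second item that have $d_i\in(\C\beta^{-j},\C\beta^{-j+1}]$. At the last arrival time $z$ in this group, $\C^z<\C\beta^{-j}$. So every member has weight $f_i$, and the group has total parallel work less than $\C\beta^{-j}$. Now sum over $j$.
\end{proof}

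Call a TAP \emph{gapless} if its first task arrives at time $0$ and $\C^t>t$ for all $0\le t<\C$.

\begin{lemma}\label{lem:batch}
Suppose a scheduler is $\rho$-competitive for makespan on gapless $\gamma$-bounded TAPs. Then some scheduler in the same commitment model is $\rho$-competitive on all $\gamma$-bounded TAPs, for both makespan and awake time.
\end{lemma}

\begin{proof}
Split the input online into batches. A task opens a new batch if the current batch, taken alone, could be finished by its arrival time. Let batch $j$ open at time $a_j$ and have optimal finishing time $a_j+C_j$ when taken alone. Then $a_j+C_j\le a_{j+1}$, and each batch is gapless after a shift in time. In particular every schedule is awake throughout the disjoint intervals $[a_j,a_j+C_j)$.

Run the given scheduler on each batch, delayed if necessary until the previous batch is finished. The awake time is at most $\rho\sum_jC_j$. The makespan is at most $\max_j(a_j+\rho\sum_{i\ge j}C_i)\le\rho\C$.
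\end{proof}

For the upper bounds it thus suffices to consider the makespan. The last observation is used in the lower bounds. A \emph{heavy task of size $g$} has parallel time $g$ and serial time $\gamma pg$.

\begin{lemma}\label{lem:heavy}
Fix $\gamma>0$. If $\C=O(1)$ and a scheduler completes a heavy task of size $\Omega(1)$ serially, then $T/\C\to\infty$ as $p\to\infty$.
\end{lemma}

\begin{proof}
The task alone takes time $\Omega(\gamma p)$.
\end{proof}

\section{Eventually-committing schedulers}\label{sec:upper}

Theorem~\ref{thm:upper} follows from Lemma~\ref{lem:batch} and two schedulers, one for each term of the minimum.

\subsection{A $1.78$-Competitive Scheduler}

Let $\rho=1.78$ and $\ell=0.74$. Note that $1/\rho+1/\rho^3<\ell$ and $1+1/\rho<\rho$.

\paragraph{Algorithm $\cE$:}
Arriving tasks are placed on standby. At each time $t$, after the arrivals at $t$, perform these steps in order.
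\begin{enumerate}
\item \emph{Serial check.} Commit to serial every standby task with $s_i+t\le\rho\C^t$.
\item If fewer than $p$ serial jobs and no parallel job are unfinished, commit to parallel a standby task with the largest $d_i$, if there is one.
\end{enumerate}
Committed tasks are run by the execution rule.

\medskip
At most one parallel job is unfinished at any time. At an idle time the standby set is empty and no parallel job is unfinished. Moreover, by Lemma~\ref{lem:exec}, every unfinished serial job then has a full processor and is on course to end by $\rho\C$.

\subsection{Analysis}

We prove $T\le\rho\C$ by induction on the number of tasks. Scale time so that $\C=1$.

A task is \emph{fake} if $d_i\le1$ and $\cE$ runs it in parallel. A fake task fails the serial check on arrival, so by Lemma~\ref{lem:work},
\begin{equation}\label{eq:fake}
\C^{t_i}<d_i/\rho\le1/\rho\qquad\text{and}\qquad f_i<d_i/\rho .
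\end{equation}
On every other task $\cE$ spends no more work than $\OPT$ does. Hence, for $y\le1$, the non-fake tasks arriving at or after $y$ receive at most $1-y$ work.

Let $V\le1$ be the total work on non-fake tasks. Define the \emph{lag}
\[
L(t)=V-1+(\text{capacity in $[0,t]$ that is unused or spent on fake tasks}).
\]
The lag is continuous and nondecreasing, $L(t)\le t$, and $T=1+L(T)$.

Let $B(t)$ be the unfinished work of the non-fake tasks that have arrived by $t$. Then $1+L(t)$ equals $t+B(t)$ plus the non-fake work arriving after $t$. Therefore
\begin{equation}\label{eq:LB}
L(t)\le B(t)\qquad\text{for }t\le1.
\end{equation}

Let $t_*$ be the time at which the last fake task finishes, or $0$ if there is none. We first bound the lag at $t_*$, and then its growth after $t_*$.

\begin{lemma}\label{lem:lastfake}
$L(t_*)\le\ell$.
\end{lemma}

\begin{proof}
Since $L(0)\le0$, we may assume there is a fake task. Let $\tau_k$ be the last one committed, and put $c=c_k$. It fails the serial check throughout $[t_k,c]$, and no time in $[t_k,t_*)$ is idle. So for $y\in[t_k,t_*]$,
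\begin{equation}\label{eq:cut}
1+L(t_*)=y+(\text{all work that $\cE$ does after time }y).
\end{equation}

\paragraph{Case 1 ($d_k\le1/\rho$):}
At the last arrival time $t<1$ we have $s_k+t<1/\rho+1<\rho\C^t$, so $\tau_k$ would pass the serial check. Thus $c$ precedes the last arrival.

Apply the induction hypothesis to the tasks arriving by $c$. On that TAP, $\cE$ acts identically through time $c$ and finishes by $\rho\C^c<s_k+c$. So it does less than $s_k$ work after $c$.

In the full TAP these tasks receive no more work than that after $c$. Indeed, those left on standby have $d_i\le d_k$ and are not fake, so they are run serially. The tasks arriving after $c$ are not fake and receive at most $1-c$. Taking $y=c$ in \eqref{eq:cut} gives $L(t_*)\le s_k\le1/\rho$.

\paragraph{Case 2 ($d_k>1/\rho$):}
Let the \emph{stuck} task $\tau_a$ be the parallel job committed before $t_k$ and unfinished at $t_k$, if there is one. Any other task that receives parallel work after $t_k$ has $d_i\ge d_k$. This is because it is either committed during $[t_k,c]$, or committed later and not fake. Lemma~\ref{lem:work} therefore gives:
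\begin{quote}
$(*)$ If $z\ge t_k$ and $\C^z<d_k$, then the tasks other than $\tau_a$ that arrive by $z$ receive at most $\C^z$ work after $t_k$. If also $d_a>\C^z$, this remains true with $\tau_a$ included.
\end{quote}
We now use \eqref{eq:cut} with $y=t_k$.

Suppose first that $\tau_a$ does not exist or that $d_a>1/\rho$. Let $z\ge t_k$ be the last arrival time with $\C^z<1/\rho$. By \eqref{eq:fake}, no fake task arrives after $z$. Hence $1+L(t_*)\le t_k+\C^z+(1-z)\le1+1/\rho$.

Otherwise $d_a\le1/\rho$, and $\tau_a$ is fake. Let $\alpha$ be its remaining work at $t_k$. By \eqref{eq:fake}, $\alpha\le1/\rho^2$. Since $\tau_a$ finishes by $c$, also $\alpha\le c-t_k$.

If $\C^c<d_k$, then $c<1$ and we apply $(*)$ with $z=c$. No fake task arrives after $c$, and $\C^c<(s_k+c)/\rho\le(1+c-t_k)/\rho$. Therefore
\[
L(t_*)\le t_k+\alpha+\frac{1+c-t_k}{\rho}-c
=\frac1\rho+\alpha-\Bigl(1-\frac1\rho\Bigr)(c-t_k)
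\le\frac{1+\alpha}{\rho}\le\frac1\rho+\frac1{\rho^3}<\ell.
\]

If $\C^c\ge d_k$, put $r=R(d_k)\in(t_k,c]$. The serial check fails at $r$, so $r>\rho d_k-s_k=(\rho-1)d_k+t_k$. Apply $(*)$ at the last arrival time before $r$. By \eqref{eq:fake}, no fake task arrives at or after $r$. Therefore
\[
L(t_*)\le t_k+\alpha+d_k-r<\frac1{\rho^2}+(2-\rho)<\ell.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:idle}
$T\le\rho$.
\end{lemma}

\begin{proof}
If some time $t\ge1$ is idle, then only serial jobs remain at $t$ and they end by $\rho$. So assume that all idle times are less than $1$.

After $t_*$, the lag grows only at idle times. If $L(T)\le\ell$ we are done. Otherwise let $y_1\le1$ be the supremum of the idle times, so that $L(y_1)=L(T)$. Choose $y_0\in[t_*,y_1)$ with $L(y_0)=\ell$. Since $L(t)\le t$, we have $y_0\ge\ell$.

Consider an idle time $t\in[y_0,y_1]$ at which a fraction $\omega$ of the capacity is in use. All unfinished jobs are running and are on course to end by $\rho$. So \eqref{eq:LB} gives $L(t)\le B(t)\le\omega(\rho-t)$. Letting $t$ approach $y_1$ shows that $L(y_1)\le\rho-y_1$, and hence $L(t)\le\rho-t$ throughout $[y_0,y_1]$.

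We have $L'=1-\omega$ at idle times and $L'=0$ at other times. In both cases $L'(t)\le1-L(t)/(\rho-t)$. Consequently
\[
Q(t)=\frac{L(t)}{\rho-t}+\ln(\rho-t)
\]
is nonincreasing on $[y_0,y_1]$.

For $a>0$, the function $m\mapsto a/m+\ln m$ has its minimum $1+\ln a$ at $m=a$, and is increasing for $m\ge a$. Since $\ell\le\rho-y_0\le\rho-\ell$,
\[
1+\ln L(y_1)\le Q(y_1)\le Q(y_0)\le\frac{\ell}{\rho-\ell}+\ln(\rho-\ell).
\]
Thus $L(T)\le1.04\exp(-0.3/1.04)<0.78$.
\end{proof}

This completes the induction, and $\cE$ is $1.78$-competitive.

\subsection{A $(\varphi+5\gamma)$-Competitive Scheduler}

By Lemma~\ref{lem:batch} we may assume that the TAP is gapless. Call $\tau_i$ \emph{short} if $d_i\le\varphi\C^{t_i}$, and \emph{long} otherwise. Let $K=\lceil4/\gamma\rceil$.

\paragraph{Algorithm $\cH_\gamma$:}
Simulate $\cH$ on a virtual OFMS input, built as follows.
\begin{enumerate}
\item Pass each long task to $\cH$ when it arrives. When $\cH$ starts it on the fast machine, commit it to parallel. When $\cH$ starts it on a slow machine, commit it to serial.
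\item Commit each short task $\tau_i$ to serial when it arrives. Cut $[t_i,d_i)$ into $K$ equal \emph{pieces}, each representing work $u_i/K$. At the left endpoint $y$ of each piece, if $y<\C^y$, pass to $\cH$ a \emph{dummy} task $(u_i/K,\ 8\varphi\C^y/\gamma,\ y)$.
\end{enumerate}
Committed tasks are run by the execution rule.

\medskip
Scale so that $\C=1$. Because the TAP is gapless, a piece produces a dummy exactly when its left endpoint is less than $1$.

\begin{lemma}\label{lem:virtual}
The virtual input has optimal OFMS makespan at most $1+\gamma$.
\end{lemma}

\begin{proof}
Put the long tasks with $d_i\le1$ on slow machines. Run all other virtual tasks on the fast machine in order of arrival. It suffices to show, for each $y<1$, that at most $1-y+\gamma$ work arrives for the fast machine at or after $y$.

We compare with the work that $\OPT$ does after $y$, which is at most $1-y$. If a long task has $d_i>1$ and $t_i\ge y$, then $\OPT$ spends $f_i$ on it after $y$. If $\OPT$ runs a short task serially, then it spends at least $\min(s_i,(d_i-y)^+)/p$ on it after $y$. This covers the dummies of that task arriving at or after $y$. Finally, the short tasks that $\OPT$ runs in parallel have $\sum f_i\le1$, so their dummies total at most $\gamma$.
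\end{proof}

\begin{lemma}
$\cH_\gamma$ has makespan $T\le\varphi+5\gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:virtual}, $\cH$ finishes by $T'=\varphi(1+\gamma)\le2\varphi$. Hence every commitment is made by $T'$, and every serial job has $c_i+s_i\le T'$. By Lemma~\ref{lem:exec}, it remains to bound the sum in that lemma for $y\le T'$.

During $[y,T']$ the virtual fast machine runs all parallel jobs with $c_i\ge y$. It also runs all dummies that arrive at or after $y$ and are assigned to it. These contribute at most $T'-y$. The rest of the sum is covered by four terms.
\begin{itemize}
\item \emph{Pieces containing $y$.} There is at most one for each short task. Since $\sum u_i\le1$, they contribute at most $1/K\le\gamma/4$.
\item \emph{Dummies that $\cH$ puts on slow machines.} Such a dummy arrives at a time $z$ with $8\varphi\C^z/\gamma\le2\varphi$. The tasks that have arrived by the last such $z$ satisfy $\sum u_i\le\C^z\le\gamma/4$, which bounds this term.
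\item \emph{Pieces without a dummy, and serial long tasks with $d_i>1$.} All the tasks involved have $d_i>1$, so $\sum f_i\le1$. They contribute at most $\gamma$.
\item \emph{Serial long tasks with $d_i\le1$.} By Lemma~\ref{lem:work} they have $\sum f_i\le1/(\varphi-1)=\varphi$. They contribute at most $\varphi\gamma$.
\end{itemize}
Altogether $T\le\varphi+(2\varphi+\frac32)\gamma\le\varphi+5\gamma$.
\end{proof}

This completes the proof of Theorem~\ref{thm:upper}.

\section{A lower bound above $\varphi$}\label{sec:lower}

Fix $\gamma\le1/10$ and a deterministic Eventually-committing scheduler $\cM$. In this section $\rho=\varphi+\gamma/200$, so $1.618<\rho<1.6186$. We say that the adversary \emph{wins} if it forces $T\ge(\rho-o(1))\C$. Rounding the numbers of tasks affects all quantities by $O(1/p)$, which we absorb into $o(1)$. By Lemma~\ref{lem:heavy}, we may assume that $\cM$ runs heavy tasks in parallel.

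\subsection{The Construction}

A \emph{filler} is a task with serial time $1/2$ and parallel time $1/(2\gamma p)$. A set of $wp$ fillers has \emph{width} $w$, serial work $w/2$, and parallel work $w/(2\gamma)$.

The adversary releases $\tau_0=(1/\rho,1,0)$. As long as $\tau_0$ is uncommitted, it proceeds as follows.
\begin{itemize}
\item At time $0.04$ it releases a first wave of fillers, of width $0.32\gamma$ and parallel work $0.16$.
\item Let $m$ be the width of the fillers that $\cM$ commits to serial before time $0.1$. If $m<0.06\gamma$, then at time $0.1$ it releases a second wave, of width $0.8\gamma$ and parallel work $0.4$.
\end{itemize}
The fillers have total width at most $0.112$. If run serially from arrival, they end by $0.6<1/\rho$. Let $U(z)$ be the serial work of the fillers released by time $z$. It is at most $0.016$ after one wave and at most $0.056$ after two. So $U(z)\le z/\rho$. Running $\tau_0$ in parallel and the fillers serially shows that $\C^z\le1/\rho+U(z)$.

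If $\cM$ commits $\tau_0$ to serial at time $z$, the adversary stops. It wins because $T\ge1+z\ge\rho\C^z$.

Suppose that $\cM$ commits $\tau_0$ to parallel at time $z$. Then $T\ge z+1/\rho$. If there was one wave and $z\ge0.41$, or two waves and $z\ge0.49$, this is at least $1+\rho U(z)$. The adversary again stops and wins.

In the remaining cases put $t=z+1/p$. Then $t\le0.5$, and $t\le0.41+o(1)$ if there was only one wave. At time $t$, $\cM$ still has $1/\rho-o(1)$ work to do on $\tau_0$.

The \emph{leftover} of a schedule is its unfinished work on fillers at time $t$, where an uncommitted filler counts with its serial work. Let $\Lambda\le0.056$ be the infimum of the leftover over all offline schedules.

Fix a \emph{reference schedule} that runs $\tau_0$ serially from time $0$ and has leftover $\Lambda+o(1)$. One exists because giving up one processor costs only $O(1/p)$ work. At time $t$ it commits its remaining fillers to serial, and from then on it follows the execution rule. Its serial fillers thus end by $t+1/2$.

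We treat late and early commitments separately.

\subsection{Late Commitment}

\begin{lemma}\label{lem:leftover}
If $t>0.2$, the leftover of $\cM$ is at least $\Lambda+0.0075\gamma-o(1)$.
\end{lemma}

\begin{proof}
\textbf{Case 1 ($m\ge0.06\gamma$):} There is only one wave, and it can be finished in parallel by time $0.2$. So $\Lambda=o(1)$. A filler run serially cannot end before $0.54$, so at time $t$ it has at least $0.13-o(1)$ time left. The leftover of $\cM$ is therefore at least $0.06\gamma\cdot0.13-o(1)$, which suffices.

\medskip\noindent
\textbf{Case 2 ($m<0.06\gamma$):} Put $\Delta=t-0.1\in(0.1,0.4]$. Let $S$ and $P$ be the serial and parallel work that $\cM$ does on fillers by time $t$. Its leftover is at least $U(t)-(S+\gamma P)$.

The fillers run in parallel have width at least $2\gamma P$, and the total width is $1.12\gamma$. Hence
\begin{equation}\label{eq:two}
S+P\le t-0.04,\qquad S\le0.06\,m+(1.12\gamma-2\gamma P)\Delta .
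\end{equation}
Let $b=(1-\gamma)/(1-2\gamma\Delta)$, which lies in $[0.9,1]$. Then
\begin{equation}\label{eq:dual}
S+\gamma P=(1-b)(S+P)+b(S+2\gamma\Delta P)\le(1-b)(t-0.04)+b\,(0.06\,m+1.12\gamma\Delta).
\end{equation}

Now consider the following offline schedule. At time $0.04$ it starts fillers of width $0.2\gamma$ serially and runs the rest of the first wave in parallel. That rest has parallel work $0.06$, so all processors are busy until at least time $0.1$. At time $0.1$ it runs part of the second wave in parallel and starts the remainder serially.

If that part is empty, the parallel work ends before $0.2$. If it is the whole wave, the parallel work ends no earlier than $0.5$. So we can choose the part so that the parallel work ends at $t$, up to $o(1)$.

For this schedule, up to $o(1)$, the leftover equals $U(t)-(S+\gamma P)$, and both inequalities in \eqref{eq:two} are equalities with $m$ replaced by $0.2\gamma$. By \eqref{eq:dual}, its leftover is smaller than that of $\cM$ by at least
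\[
0.06\,b\,(0.2\gamma-m)-o(1)\ge0.06\cdot0.9\cdot0.14\gamma-o(1)\ge0.0075\gamma-o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:late}
If $t>0.2$, the adversary wins.
\end{lemma}

\begin{proof}
At time $t$ it releases a heavy task of size $1-t-\Lambda$. The reference schedule, with this task added, finishes by $1+o(1)$. By Lemma~\ref{lem:leftover},
\[
T\ge t+\frac1\rho+(\Lambda+0.0075\gamma)+(1-t-\Lambda)-o(1)=1+\frac1\rho+0.0075\gamma-o(1).
\]
The function $x-1-1/x$ vanishes at $\varphi$ and has derivative less than $1.4$ for $x\ge\varphi$. Hence $\rho-1-1/\rho\le0.007\gamma$, and $T\ge\rho-o(1)$.
\end{proof}

\subsection{Early Commitment}

\begin{lemma}\label{lem:early}
If $t\le0.2$, the adversary wins.
\end{lemma}

\begin{proof}
At time $t$ the adversary releases $\tau_1=(1-t-\Lambda,\ \rho-t,\ t)$. Put $h=(\rho-1)/20$ and $z_j=t+j\rho h$ for $0\le j\le20$. Let $\epsilon_j=0.056$ if $z_j<0.6$, and $\epsilon_j=0$ otherwise. For $1\le j\le20$,
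\begin{equation}\label{eq:num}
z_j-(j-1)h+\epsilon_j=t+h+jh(\rho-1)+\epsilon_j\le0.615\le\frac1\rho+1+\rho-\rho^2 .
\end{equation}
To check the first inequality, use $t\le0.2$, $h<0.031$, and $jh(\rho-1)\le(\rho-1)^2<0.383$. When $z_j<0.6$, use $jh(\rho-1)<0.23$ in place of the last bound.

At each time $z_j$, for $j=1,2,\dots$, the adversary applies the first of these rules that fits.
\begin{enumerate}
\item If $\tau_1$ was committed to serial before $z_j$, stop.
\item If $\tau_1$ was committed to parallel before $z_j$, or if $j=20$, release a heavy task of size $\rho-z_j-\epsilon_j$ and stop.
\item Otherwise release a heavy task of size $h$.
\end{enumerate}

\paragraph{The adversary stops by rule 1.}
The commitment was made no earlier than $z_{j-1}$, so
\[
T\ge z_{j-1}+\rho-t=\rho\,(1+(j-1)h).
\]
Offline, extend the reference schedule by running $\tau_1$ and the heavy tasks in parallel. With $\tau_1$ alone, all processors are busy from $t$ until $1+o(1)$. By \eqref{eq:num}, the $i$th heavy task arrives well before time $1+(i-1)h$, so the processors stay busy. Thus $\C\le1+(j-1)h+o(1)$, and the adversary wins.

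\paragraph{The adversary stops by rule 2.}
Offline, run $\tau_0$, $\tau_1$ and all fillers serially from arrival. This leaves capacity at least $0.888-o(1)>1/\rho$ for the heavy tasks, so each one of size $h$ is finished before the next arrives. At most $\epsilon_j$ work on fillers remains at $z_j$. Hence $\C\le\rho+o(1)$.

If $\cM$ runs $\tau_1$ serially, then $j=20$ and $T\ge z_{20}+\rho-t=\rho^2$. Otherwise we add up the work that $\cM$ does after $t$ and apply \eqref{eq:num}:
\[
T\ge t+\frac1\rho+\Lambda+(1-t-\Lambda)+(j-1)h+(\rho-z_j-\epsilon_j)-o(1)\ge\rho^2-o(1).
\]
The adversary wins in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For large $p$, all the tasks above are valid and have efficiency at most $\gamma$. Lemmas~\ref{lem:late} and~\ref{lem:early} cover the cases left open by the construction. In each case our lower bound on $T$ counts only time during which $\cM$ is awake, and the optimal awake time is at most $\C$. So the bound also holds for awake time. Taking $\gamma=1/10$ gives $\rho>1.6185$.
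\end{proof}

The construction uses $O(\gamma p)$ tasks. The reduction of~\cite{SW} from the SPDP to OFMS loses a factor $1/(1-\eta)$ on inputs with at most $\eta p$ tasks. Our bound shows that a loss of order $\eta$ is unavoidable there.

\section{Never-committing scheduler}\label{sec:never}

We now prove Theorem~\ref{thm:never}.

\paragraph{Algorithm $\cN$:}
Every task begins with its parallel implementation. It is \emph{pending} until it is restarted or until only $u_i$ of its parallel work remains. A pending task is restarted serially as soon as $s_i+t\le\frac32\C^t$. Serial jobs follow the execution rule. The remaining capacity goes first to parallel jobs that are no longer pending, and then to a pending task with the largest $d_i$.

\medskip
Thus $\tau_i$ receives at most $f_i-u_i$ work while it is pending, and exactly $u_i$ afterwards.

\begin{lemma}
If $\gamma\le1/6$, then $\cN$ has $T\le\frac32\C$ on every $\gamma$-bounded TAP.
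\end{lemma}

\begin{proof}
Scale so that $\C=1$. Here we call $\tau_i$ \emph{fake} if $d_i\le1$ and it is not restarted on arrival. Fake tasks have $\frac32\C^{t_i}<d_i$. So they arrive before $R(2/3)$, and by Lemma~\ref{lem:work} they satisfy $\sum f_i\le2$. On every other task $\cN$ spends no more work than $\OPT$ does.

If some time $t\ge1$ is idle, then $T\le3/2$ by Lemma~\ref{lem:exec}. Assume that there is no such time.

\paragraph{Case 1 (no fake task is pending at time $1$):}
Let $y\le1$ be the supremum of the times at which capacity is unused or is given to a pending fake task. Put $y=0$ if there are none. Then $T-y$ is the work that $\cN$ does after $y$, and no fake task receives more than $u_i$ of it. In particular, each task arriving at or after $y$ receives no more work than it does in $\OPT$.

Just before $y$, every unfinished task is either a pending fake task or a serial job that has had a full processor since its restart. Each of these receives at most $u_i$ after $y$. Suppose such a task is not fake and $\OPT$ runs it serially. Then $\cN$ started it serially on arrival, and has no more of it left than $\OPT$ has.

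The other such tasks are fake or are run in parallel by $\OPT$. They satisfy $\sum u_i\le\gamma\sum f_i\le3\gamma$. Hence $T\le y+(1-y)+3\gamma\le3/2$.

\paragraph{Case 2 (some fake task is pending at time $1$):}
Let $\tau_k$ be such a task with the smallest largeness, and put $d=d_k$. Since $\tau_k$ has not been restarted by time $1$, we have $d\ge s_k>1/2$, and
\begin{equation}\label{eq:R}
R(x)>\tfrac32x-s_k\qquad\text{for }d\le x\le1 .
\end{equation}

No time after $t_k$ is idle. A task with $d_i<d$ receives no work while pending after $t_k$: until time $1$ it has lower priority than $\tau_k$, and after that it is not pending. By Lemma~\ref{lem:work}, the tasks arriving before $R(d)$ therefore receive at most $d$ work after $t_k$.

If no fake task arrives at or after $R(d)$, then \eqref{eq:R} gives
\[
T\le t_k+d+(1-R(d))\le1+d/2\le3/2.
\]

Otherwise let $d'$ be the smallest largeness of a fake task arriving at or after $R(d)$. Then $1\ge d'>\frac32d>\frac34$, so all fake tasks arrive before $R(d')$. Each task arriving in $[R(d),R(d'))$ is either restarted on arrival or has $d_i\ge d'$. By Lemma~\ref{lem:work}, these tasks receive at most $d'-R(d)$ work. Using \eqref{eq:R} twice,
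\[
T\le t_k+d+\bigl(d'-R(d)\bigr)+\bigl(1-R(d')\bigr)\le1+\tfrac32d-\tfrac12d'<1+\tfrac12d'\le\tfrac32.\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:batch}, this proves the upper bound. The lower bound is the construction of~\cite{JP}. We make it adaptive so that it also covers schedulers that start a serial run and later cancel it.

\begin{lemma}
For fixed $\gamma>0$, every deterministic Never-committing scheduler has ratio at least $3/2-o(1)$ on $\gamma$-bounded TAPs, as $p\to\infty$.
\end{lemma}

\begin{proof}
Fix a large integer $K$ and release $\tau_0=(1,\frac32,0)$. At each time $z=j/K\in(0,\frac32)$, release a heavy task unless a serial run of $\tau_0$ is in progress just before $z$. Its size is $2/(3K)$ if $z\le3/4$, and $1/K$ otherwise. Running $\tau_0$ serially shows that $\C\le\frac32+O(1/K)+o(1)$. Let $t$ be the time at which the scheduler starts its final run of $\tau_0$.

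Suppose this run is serial. Then nothing is released after $t$, and $T\ge t+\frac32$. If $t\le3/4$, running everything in parallel gives $\C\le1+\frac23t$, so $T\ge\frac32\C$. If $t>3/4$, then $T\ge9/4$.

Suppose this run is parallel. Then every heavy task scheduled for a time after $t$ is released. By Lemma~\ref{lem:heavy}, we may assume that $T$ is at least $t+1$ plus their total size. This is at least $\frac94-O(1/K)$.

In all cases the ratio is at least $\frac32-O(1/K)-o(1)$, and $K$ is arbitrary. These bounds count only time during which the scheduler is awake, so they also apply to awake time.
\end{proof}

\end{document}
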